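\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}

\begin{document}
\begin{center}
{\Large\bf Two more extremal even unimodular lattices\\ of dimension 48.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
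\vspace{\baselineskip}

{\sc Abstract.}
{\small We construct a fifth and a sixth extremal even unimodular lattice of
dimension 48. They are invariant under $2.\Sym_7$ and $C_3\times 2.\Alt_7$
respectively, and their extremality is proved without a computer.
We also determine exactly which types of automorphisms of prime order occur
for extremal lattices of this dimension.}

\section{Introduction}

For a lattice $L$ in Euclidean space $(\R^n,(,))$ we write $L^{\#}$ for its dual
and $\min(L)$ for the least norm $(x,x)$ of a non-zero $x\in L$.
We put $Q(x):=\frac12(x,x)$.
The lattice is {\em even unimodular} if $Q(L)\subseteq\Z$ and $L=L^{\#}$.
Such a lattice satisfies $\min(L)\le 2+2\lfloor n/24\rfloor$, and it is
{\em extremal} if equality holds. In dimension 24 only the Leech lattice is
extremal. The next multiple of 24, where extremal means minimum 6,
is far less well understood.

Four extremal lattices of dimension 48 have been known so far.
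Leech and Sloane obtained $P_{48p}$ and $P_{48q}$ from ternary codes
(see \cite{SPLAG}), and Nebe found $P_{48n}$ in \cite{cyclo}.
In \cite{DIM48} she restricted the possible types of automorphisms of prime order.
In \cite{Fourth} she proved by a long computation that the type $5-(8,16)-8$
belongs to exactly one lattice, the fourth example $P_{48m}$.
The later classification of the lattices with a semilarge automorphism by
Kirschmer and Nebe \cite{KN} did not enlarge this list; see also \cite{DSW}.
For five of the types listed in \cite{Fourth} no example was known.
This paper adds two lattices to the list and decides all five types.

\begin{theorem}\label{main}
There are at least six isometry classes of extremal even unimodular lattices of
dimension $48$. More precisely, the lattices $L_0$ and $L_1$ of
Definition \ref{def} are extremal, and
$L_0$, $L_1$, $P_{48p}$, $P_{48q}$, $P_{48n}$, $P_{48m}$ are pairwise non-isometric.
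\end{theorem}

\begin{theorem}\label{types}
The types of the automorphisms $\neq-1$ of prime order of extremal even unimodular
lattices of dimension $48$ are exactly the fourteen types in Table 2.
In particular $7-(7,6)-5$, $3-(20,8)-8$ and $3-(15,18)-15$ occur, all three for $L_1$,
whereas $3-(14,20)-14$ and $3-(13,22)-13$ do not occur.
\end{theorem}

Both new lattices are glued from $\sqrt3E_8$ and a 40-dimensional lattice $Z$ of
determinant $3^8$. Once we know that $\min(Z)\geq 6$, modular forms show that
$Z^{\#}$ has exactly $30240$ minimal vectors. These form very few orbits,
so a handful of explicit vectors suffices to show that the gluing creates no
vector of norm 4. Results of \cite{DIM48} and \cite{Fourth} are used only to tell
the six lattices apart and to prove Theorem \ref{types}.

\begin{center}
\begin{tabular}{|lccr|}
\hline
\multicolumn{4}{|c|}{Table 1: Extremal even unimodular lattices of dimension 48}\\
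\hline\hline
name & autom.\ group & order & ref.\\ \hline
$P_{48p}$ & $(\SL_2(23)\times \Sym_3):2$ & $72864$ & \cite{SPLAG}, \cite{DIM48}\\
$P_{48q}$ & $\SL_2(47)$ & $103776$ & \cite{SPLAG}, \cite{DIM48}\\
$P_{48n}$ & $(\SL_2(13){\sf Y}\SL_2(5)).2^2$ & $524160$ & \cite{cyclo}, \cite{DIM48}\\
$P_{48m}$ & & multiple of $1200$ & \cite{Fourth}\\ \hline
$L_0$ & contains $2.\Sym_7$ & multiple of $10080$ & Thm.\ \ref{ext0}\\
$L_1$ & contains $C_3\times2.\Alt_7$ & multiple of $15120$ & Thm.\ \ref{ext1}\\
\hline
\end{tabular}
\end{center}

\section{The types of automorphisms}

\begin{defn}[\cite{DIM48}]
An automorphism of prime order $p$ of an even unimodular lattice of dimension $n$
has {\em type} $p-(z,d)-s$ if its fixed lattice $F$ has dimension $d=n-z(p-1)$ and
determinant $p^s$.
\end{defn}

The trace of such an automorphism is $n-pz$, and $F$ is $p$-elementary, which means
$pF^{\#}\subseteq F$.
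By \cite[Section 4.1]{DIM48} and \cite[Section 2]{Fourth}, an automorphism $\ne-1$ of
prime order of an extremal lattice of dimension 48 has one of the types in Table 2
or one of the three types in Proposition \ref{exclude} below.
For the type $7-(7,6)-5$ the fixed lattice is $\sqrt7A_6^{\#}$.
The examples in Table 2 other than $L_0$ and $L_1$ are taken from \cite{Fourth}.

\begin{center}
\begin{tabular}{|c|r|c||c|r|c|}
\hline
\multicolumn{6}{|c|}{Table 2: The types that occur in dimension 48}\\
\hline\hline
type & trace & example & type & trace & example\\ \hline
47-(1,2)-1 & $1$ & $P_{48q}$ & 5-(10,8)-8 & $-2$ & $P_{48m}$\\
23-(2,4)-2 & $2$ & $P_{48q}$ & 5-(8,16)-8 & $8$ & $P_{48m}$\\
13-(4,0)-0 & $-4$ & $P_{48n}$ & 3-(24,0)-0 & $-24$ & $P_{48p}$\\
11-(4,8)-4 & $4$ & $P_{48p}$ & 3-(20,8)-8 & $-12$ & $L_1$\\
7-(8,0)-0 & $-8$ & $P_{48n}$ & 3-(16,16)-16 & $0$ & $P_{48p}$\\
7-(7,6)-5 & $-1$ & $L_0$, $L_1$ & 3-(15,18)-15 & $3$ & $L_1$\\
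5-(12,0)-0 & $-12$ & $P_{48n}$ & 2-(24,24)-24 & $0$ & $P_{48n}$\\
\hline
\end{tabular}
\end{center}

We use a residue argument of a kind that goes back to Siegel \cite{Siegel}.
Let $q=e^{2\pi i\tau}$, $\Theta_X=\sum_{x\in X}q^{Q(x)}$ and
$h_{u,v}:=\eta(\tau)^{-u}\eta(p\tau)^{-v}$, where $\eta$ is Dedekind's function.
The constant term of a $q$-series $f$ is denoted by $[f]_0$.

\begin{lemma}\label{res}
Let $p$ be an odd prime and $X$ an even $p$-elementary lattice of dimension $2m$ and
determinant $p^s$. Let $u,v\in\Z$ satisfy $u+v=2m-4$,
$u+pv\equiv pu+v\equiv0\pmod{24}$ and $v\equiv s\pmod2$. Then
$$[\Theta_X\,h_{u,v}]_0=p^{\,m-1-(s+u)/2}\,[\Theta_{\sqrt pX^{\#}}\,h_{v,u}]_0 .$$
\end{lemma}

\bew
The functions $\Theta_X$ and $h_{u,v}$ transform under $\Gamma_0(p)$ with weights $m$
and $2-m$ and with the same quadratic character
(for $h_{u,v}$ see \cite[Theorem 1.64]{Ono}).
So $\Theta_Xh_{u,v}\,d\tau$ is a differential on $X_0(p)$ with poles only at the two
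cusps. The substitution $\tau\mapsto-1/(p\tau)$ interchanges the cusps and turns it into
$-p^{\,m-1-(s+u)/2}\Theta_{\sqrt pX^{\#}}h_{v,u}\,d\tau$.
The two residues add up to zero.
\eb

\begin{proposition}\label{exclude}
No extremal even unimodular lattice of dimension $48$ has an automorphism of type
$3-(13,22)-13$, $3-(14,20)-14$ or $5-(7,20)-7$.
\end{proposition}

The last type is already absent from the table in \cite{Fourth}.
We treat it because it is still listed in the arXiv version of \cite{DIM48}.
\smallskip

\bew
The fixed lattice $F$ has $\Theta_F=1+O(q^3)$. For $u,v\geq0$ the coefficients of
$h_{v,u}$ are non-negative. For $p=3$ we have
$$h_{3,15}=q^{-2}(1+3q+9q^2+\ldots),\qquad h_{15,3}=q^{-1}(1+15q+\ldots).$$
In the first case Lemma \ref{res} for $X=F$ gives $9\ge9\cdot15$.
In the second case, for $X=F\perp A_2$, it gives $27\ge3\cdot15$. For $p=5$ we have
$$h_{13,7}=q^{-2}(1+13q+104q^2+\ldots),\qquad
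h_{7,13}=q^{-3}(1+7q+35q^2+140q^3+\ldots).$$
Let $Y\cong\sqrt5Y^{\#}$ be a maximal order in the definite quaternion algebra of
discriminant 5 with its norm form, so $\Theta_Y=1+6q+18q^2+\ldots$\,.
For $X=F\perp Y$ we get $200\ge140+6\cdot35$. All three inequalities are false.
\eb

\begin{proposition}\label{count}
Let $Z$ be an even $3$-elementary lattice of dimension $40$, determinant $3^8$ and
minimum $\ge6$. Then $\min(Z^{\#})=10/3$, and $Z^{\#}$ has exactly $30240$ minimal vectors.
\end{proposition}

\bew
Write $\Theta_{\sqrt3Z^{\#}}=1+\sum_{k\geq 1} c_kq^k$. Since
$$h_{30,6}=q^{-2}(1+30q+495q^2+\ldots),\quad
h_{6,30}=q^{-4}(1+6q+27q^2+128q^3+495q^4+\ldots),$$
Lemma \ref{res} gives $495=495+128c_1+27c_2+6c_3+c_4$. So $c_1=\ldots=c_4=0$. Next
$$h_{42,-6}=q^{-1}(1+42q+\ldots),\quad
h_{-6,42}=q^{-5}(1-6q+9q^2+52q^3-282q^4+378q^5+\ldots),$$
which gives $3^6\cdot42=378+c_5$. Hence $c_5=30240$.
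\eb

For the complement of $\sqrt3E_8$ in a lattice that is already known to be extremal,
the bound $10/3$ appears in \cite{DSW}.

\section{The construction}

We begin with Schur's basic spin representation of $2.\Sym_7$, realised on the
lattice $E_8$ (compare \cite{Gow}).
Let $V=\R^8$ be the octonions, with orthonormal basis $e_\infty=1$, $e_i$ ($i\in\F_7$),
where each triple $(e_{i+1},e_{i+2},e_{i+4})$ multiplies like the standard quaternion
units. Coordinates are written as $(x_\infty;x_0,\ldots,x_6)$.
Let $J_i$ be the left multiplication by $\frac12(e_i+e_{i+3}+e_{i+5}+e_{i+6})$ and let
$w=\frac12\sum J_i$ be the left multiplication by $e_0+\ldots+e_6$.
Explicitly, acting on columns,
$$J_0=\frac12\left(\begin{smallmatrix}
0&-1&0&0&-1&0&-1&-1\\
1&0&-1&-1&0&-1&0&0\\
0&1&0&0&-1&0&-1&1\\
0&1&0&0&-1&0&1&-1\\
1&0&1&1&0&-1&0&0\\
0&1&0&0&1&0&-1&-1\\
1&0&1&-1&0&1&0&0\\
1&0&-1&1&0&1&0&0
\end{smallmatrix}\right),\qquad
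\begin{array}{l} we_\infty=\sum_k e_k,\\[1mm]
we_i=-e_\infty+\sum_k\left(\frac{k-i}{7}\right)e_k ,\end{array}$$
with $k\in\F_7$ and the Legendre symbol. The permutations $\sigma:e_i\mapsto e_{i+1}$ and
$g:e_i\mapsto e_{2i}$, which fix $e_\infty$, satisfy
$\sigma J_i\sigma^{-1}=J_{i+1}$ and $gJ_ig^{-1}=J_{2i}$.
The $J_i$ are skew-symmetric, they generate the full matrix algebra, and for $i\ne k$
\begin{equation}\label{rel}
J_i^2=-1,\quad J_iJ_k+J_kJ_i=-1,\quad w^2=-7,\quad wJ_i+J_iw=-4 .
\end{equation}
Put
$$a:=\tfrac{1+w}2,\quad \bar a:=\tfrac{1-w}2,\quad \tau_{ik}:=J_i-J_k,\quad
\theta_i:=w-2J_i,\quad \omega_i:=\tfrac{\theta_i-1}2=a-1-J_i .$$
Then $a\bar a=2$, $\tau_{ik}^2=-1$, $\theta_i^2=-3$ and $\theta_iJ_i=-J_i\theta_i$.
The maps $J_i$, $\tau_{ik}$, $\omega_i$ are orthogonal, and $1+\omega_i+\omega_i^2=0$.

Let $\alpha:=\frac12(-1;1,\ldots,1)$ and $E:=D_8\cup(\alpha+D_8)\cong E_8$.
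A {\em root} is a vector $r\in E$ with $Q(r)=1$.
We identify $E/3E$ with $\F_3^8$ by reducing coordinates, and we call the 240 classes
of the roots the {\em root classes}. They are the vectors of Hamming weight 2 and
those of weight 8 with an odd number of entries $-1$.

\begin{lemma}\label{group}
\begin{itemize}
\item[(a)] $E$ is invariant under $J_i$ and $a$, hence under $\tau_{ik}$ and $\omega_i$,
and $wx\equiv x\pmod{2E}$ for $x\in E$.
\item[(b)] The group $\Gamma:=\langle\tau_{ik}\rangle$ satisfies
$\Gamma/\{\pm1\}\cong\Sym_7$, with $\gamma J_i\gamma^{-1}=\sgn(\gamma)J_{\gamma(i)}$.
The preimages of transpositions and of double transpositions have square $-1$.
The preimage $H=2.\Alt_7$ of $\Alt_7$ is perfect, and $-1$ is its only involution.
\item[(c)] $H$ commutes with $w$ and is transitive on the roots.
The stabiliser of $\alpha$ is the group $\langle\sigma,g\rangle$ of order $21$.
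\item[(d)] If $r$ is a root, then $wr$ does not lie in a root class.
\end{itemize}
\end{lemma}

\bew
(a) The matrix shows that $J_0$ maps the roots of $D_8$ to roots of $E$, and
$J_0\alpha=-e_\infty-e_0$. As $1+w$ is a Hadamard matrix, $aD_8\subseteq D_8$.
Also $a\alpha=-2e_\infty$.

(b) By (\ref{rel}), conjugation by $\tau_{ik}$ acts on the $J_l$ as the transposition
$(i\,k)$ times $-1$. An element commuting with all $J_l$ is $\pm1$.
Elements $\tau_{ik}$ with disjoint pairs of indices anticommute. The rest follows.

(c) Each of $\sigma,g$ permutes the $J_l$ as some element of $H$ does, so it lies in $H$.
The stabiliser of $\alpha$ does not contain $-1$. So it has odd order and embeds in
$\Alt_7$, where $7:3$ is maximal among the subgroups of odd order.
The orbit therefore has length $5040/21=240$.

(d) follows from (c) and $w\alpha\equiv(1;1,\ldots,1)\pmod3$.
\eb

Now let $M:=E^7\subset V^7$. For $\xi=(\xi_0,\ldots,\xi_6)\in V^7$ put
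$$S=S(\xi):=\sum\xi_i,\qquad T=T(\xi):=\sum J_i\xi_i,\qquad \delta(\xi):=S-wT .$$
The map $(S,T):M\to E^2$ is onto, because $\tau_{01}E=E$.
Let $W:=\ker S\cap\ker T\le V^7$, a space of dimension 40, and let $\pi$ be the
orthogonal projection onto $W$. Then $W^\perp=\{(y+J_iy')_i\mid y,y'\in V\}$, and
\begin{equation}\label{proj}
21\,(\xi-\pi\xi)_i=(7S+2wT)-J_i(7T-2wS),
\end{equation}
as one checks by applying $S$ and $T$ to both sides. Consequently
\begin{equation}\label{norm}
Q(\pi\xi)=Q(\xi)-\tfrac13\kappa(\xi),\qquad
\kappa(\xi):=Q(S)+Q(T)+\tfrac27(S,wT).
\end{equation}

\begin{defn}\label{def}
For $\lambda\in\{0,1\}$ let $M_\lambda:=\{\xi\in M\mid S(\xi)+\lambda T(\xi)\in wE\}$ and
$$L_\lambda:=\{(\pi\xi,\tfrac1{\sqrt3}y)\mid \xi\in M_\lambda,\ y\in\delta(\xi)+3E\}
\subset W\perp V .$$
Put $Z_\lambda:=L_\lambda\cap W$ and $K:=M\cap W$.
\end{defn}

\begin{proposition}\label{unimod}
$L_\lambda$ is even unimodular, and $L_\lambda\cap V=\sqrt3E$.
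We have $Z_\lambda^{\#}=\pi(M_\lambda)$, the map $\delta$ induces an isomorphism
$\delta:Z_\lambda^{\#}/Z_\lambda\to E/3E$, and $K$ has index $7^4$ in $Z_\lambda$.
\end{proposition}

\bew
As $(S,T)$ is onto and $M$ is unimodular, $M\cap W^\perp$ consists of the vectors
$(y+J_iy')_i$ with $y,y'\in E$. Its determinant is $\det(49+4w^2)=21^8$.
Hence $\det K=21^8$, and $\pi(M)=K^{\#}$ has determinant $21^{-8}$.
On these vectors $S=7y+2wy'$ and $T=2wy-7y'$ lie in $wE$, and $\delta=21y+9wy'$ lies
in $3E$. So $\pi(M_\lambda)$ has index $[M:M_\lambda]=7^4$ in $\pi(M)$ and determinant
$3^{-8}$, and $\delta(\xi)+3E$ depends only on $\pi\xi$.
It follows that $L_\lambda\cap V=\sqrt3E$ and $\det L_\lambda=1$.

If $S+\lambda T=w\mu$ with $\mu\in E$, then $(S,wT)=7(\mu,T)$. Hence
$\kappa=Q(S)+Q(T)+2(\mu,T)$ is an integer, congruent modulo 3 to
$Q(\delta)=Q(S)+7Q(T)-7(\mu,T)$. By (\ref{norm}) the lattice $L_\lambda$ is even.
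So it is unimodular, and the remaining assertions follow.
\eb

Let $\Gamma$ act on $V^7$ by $(\gamma\xi)_{\gamma(i)}=\gamma\xi_i$.
Let $J$, $\theta$, $\omega$ act on the $i$-th component as $J_i$, $\theta_i$, $\omega_i$.
These three maps commute with $H$. By (\ref{rel}) the effect on $S$, $T$, $\delta$ is
$$\begin{array}{c|ccc}
 & S & T & \delta \bmod 3E\\ \hline
\gamma\xi & \gamma S & \sgn(\gamma)\gamma T & \gamma\delta\\
J\xi & T & -S & w\delta\\
\theta\xi & wS-2T & -2S-wT & 0
\end{array}$$
So all these maps preserve $W$ and $K$, and $\delta(\omega\xi)\equiv\delta(\xi)$.
This gives part (a) of the next remark.

\begin{remark}\label{sym}
\begin{itemize}
\item[(a)] $\Gamma\le\Aut(L_0)$ and $H\times\langle\omega\rangle\le\Aut(L_1)$, where
$\omega$ acts trivially on $V$. For $\gamma\in\Gamma\setminus H$ the map $\gamma J$ is
an automorphism of $Z_1$. It commutes with $\omega$, and
$\delta(\gamma Jx)=-w\gamma\,\delta(x)$.
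\item[(b)] As an $H$-module, $W^\perp\cong V\oplus V$. So if $h\in H$ fixes $f$ of the
seven indices, then $\tr_W(h)=(f-2)\tr_V(h)$. The group $\langle\sigma,g\rangle$ fixes
no non-zero vector of $W$, because its fixed spaces in $V^7$ and in $W^\perp$ both have
dimension $4$.
\item[(c)] Since the $\tau_{ik}$ are invertible, a non-zero vector of $W$ has at least
three non-zero components, and a non-zero vector of $W^\perp$ has at least six.
\end{itemize}
\end{remark}

\section{The minimum of $Z_0$ and $Z_1$}

We need the short vectors in the $7^4$ classes of $E/wE$.
Put $E_i:=(1-J_i)E\cong\sqrt2E_8$. Then $Q$ is even on $E_i$ and divisible by 14 on
$E_i\cap wE$. Recall that roots which are congruent modulo $2E$ agree up to sign.

\begin{lemma}\label{classes}
\begin{itemize}
\item[(a)] If $r,r'$ are roots, then $2r+r'\notin wE$.
\item[(b)] If $y\in E_i\setminus2E$, then $ay\notin2E$, $\bar ay\notin2E$, and
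$y\notin E_k$ for $k\neq i$.
\item[(c)] If $y\in E_i$ and $Q(y)=2$, then $y$ is the only vector with $Q\le2$ in $y+wE$.
\item[(d)] No class of $E/wE$ contains two vectors of $E_i$ with $Q=4$.
\item[(e)] Every non-zero class contains a vector as in (c) or a multiple of a root,
but not both.
\end{itemize}
\end{lemma}

\bew
(a) Otherwise $0<Q(2r+r')\le9$ forces $2r+r'=w\mu$ for a root $\mu$.
Reducing modulo $2E$ gives $r'=\pm\mu$. Then $Q(2r)=Q((w\mp1)\mu)=8$, which is false.

(b) We have $J_iy\equiv y\pmod{2E}$. So $ay\equiv\omega_iy$ and
$\bar ay\equiv\omega_i^2y$. If $y\in E_k$, then $\tau_{ik}y\equiv0$, so $y\in 2E$.

(c) Let $y'$ be a second such vector. Then $Q(y-y')+Q(y+y')$ is even and at most 8.
So $y-y'=wr$ for a root $r$, and $y+y'$ is a root, necessarily $\pm r$.
Then $y=ar$ or $y=-\bar ar$, which contradicts (b).

(d) Suppose that $(1-J_i)z$ and $(1-J_i)z'$ are two such vectors, so $Q(z)=Q(z')=2$.
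By (\ref{rel}),
\begin{equation}\label{id}
(1-J_i)(2-\theta_i)=-w(1+J_i).
\end{equation}
Hence $\{x\in E\mid(1-J_i)x\in wE\}=(2-\theta_i)E$, as both sides have index $7^4$.
As in (c) we get $z-z'=(2-\theta_i)r=(1-2\omega_i)r$ and $z+z'=\pm r$ for a root $r$.
Then $z$ is $(1-\omega_i)r$ or $-\omega_ir$, so $Q(z)\in\{1,3\}$, a contradiction.

(e) By (a) the multiples of roots represent $120\cdot6=720$ non-zero classes.
By Lemma \ref{group}(c) each of them is fixed by an element of order 7 of $H$.
By (b) and (c) the vectors in (c) represent $7\cdot240=1680$ classes.
Each of these determines the index $i$, so none is fixed by such an element.
Finally $720+1680=7^4-1$.
\eb

\begin{proposition}\label{minZ}
$\min(Z_0)\ge6$ and $\min(Z_1)\ge6$.
\end{proposition}

\bew
Assume that $x\in Z_\lambda$ has $Q(x)\in\{1,2\}$.
Since $Z_\lambda=W\cap M_\lambda^{\#}$, there is $\mu\in E$ with
$$x_i\in(1-\lambda J_i)w^{-1}\mu+E\quad\mbox{for all } i .$$

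Let $\lambda=0$. All differences $x_i-x_k$ lie in $E$, and
$\sum_{i<k}Q(x_i-x_k)=7Q(x)\le14$. So at least 7 of the 21 differences vanish, which
forces four components to be equal. We may take these to be $w^{-1}\mu$ and write the
other three as $w^{-1}\mu+u_k$. Then $4\sum Q(u_k)\le14$ and $u_1+u_2+u_3=w\mu$.
If $\mu=0$, then $x\in M$ and $Q(x)\ge3$ by Remark \ref{sym}(c).
Otherwise $Q(u_1+u_2+u_3)\ge7$. This requires the $u_k$ to be three roots, two of them
equal, which contradicts Lemma \ref{classes}(a).

Let $\lambda=1$ and put $y_i:=w(1+J_i)x_i\in2\mu+w(1+J_i)E$. By (\ref{id}),
$$y=(y_i)\in W,\qquad y_i\in E_i,\qquad \sum Q(y_i)=14\,Q(x)\in\{14,28\},$$
and all $y_i$ lie in the same class modulo $wE$.
This class is not zero, since otherwise $\sum Q(y_i)\ge3\cdot14$.

Suppose that the class contains a multiple of a root, which we may take to be $\alpha$.
By Lemma \ref{classes}(e) all $Q(y_i)$ are at least 4, hence equal to 4.
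By (d) the class then determines $y$. So $y$ is fixed by $\langle\sigma,g\rangle$,
contrary to Remark \ref{sym}(b).

So we may assume that the class contains some $y'\in E_0$ with $Q(y')=2$.
By (b) and (c), $Q(y_k)\ge4$ for $k\ne0$. Hence $Q(y_0)\le4$, so $Q(y_0-y')<14$ and
$y_0=y'$. Therefore five of the other $Q(y_k)$ are 4 and one is 6.
Write $y_k=y_0+wu_k$. Then
$$\sum_{k\ne0}u_k=wy_0,\qquad Q(y_k)=2+7Q(u_k)-(wy_0,u_k).$$
If $Q(y_k)=4$, then $Q(y_k-y_0)<14$, so $u_k$ is a root and $(wy_0,u_k)=5$.
The sixth vector $u_k$ has $(wy_0,u_k)=28-25=3$, so it is a root as well.

Choose new orthonormal coordinates in which $E=D_8^+$ and $y_0=(2,0^7)$.
The vector $wy_0$ has norm 28, is orthogonal to $y_0$, and is congruent to $y_0$ modulo
$2E$. Up to signs and order it is therefore $(0,2^7)$ or $(0,4,2^3,0^3)$.
In the first case one of $y_0\pm wy_0$ lies in $4E$, contrary to (b).
In the second case every root $u$ with $(wy_0,u)=5$ has the entry $\frac12$ at the
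position of the 4. So the sixth root has the entry $4-\frac52=\frac32$ there,
which is impossible.
\eb

\section{The lattices $L_0$ and $L_1$ are extremal}

Let ${\mathcal X}_\lambda:=\{x\in Z_\lambda^{\#}\mid Q(x)=5/3\}$.
By Propositions \ref{count} and \ref{minZ} this is the set of minimal vectors of
$Z_\lambda^{\#}$, and
$$|{\mathcal X}_\lambda|=30240 .$$
A non-zero vector $(x,y/\sqrt3)\in L_\lambda$ with $Q(x)+\frac13Q(y)\le2$ has $x\ne0$
and $y\ne0$. So $x\in{\mathcal X}_\lambda$ and $y$ is a root. Hence
{\em $L_\lambda$ is extremal if no $\delta(x)$ with $x\in{\mathcal X}_\lambda$ is a
root class.}

\begin{theorem}\label{ext1}
The lattice $L_1$ is extremal.
\end{theorem}

\bew
Otherwise there is $x\in{\mathcal X}_1$ with $\delta(x)=\alpha+3E$.
We first show that the stabiliser of $x$ in $H\times\langle\omega\rangle$ is trivial.
It lies in $\langle\sigma,g\rangle\times\langle\omega\rangle$ and does not contain
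$\omega$. After replacing $x$ by some $\sigma^lx$, it suffices to exclude that $x$ is
fixed by one of $g\omega^{\pm1}$, $g$, $\sigma$. By (\ref{proj}),
\begin{equation}\label{x0}
21x_0\equiv(J_0w-1)\alpha\equiv(e_1+e_2+e_4)-(e_3+e_5+e_6)\pmod 3 .
\end{equation}

The space $V$ is the sum of the fixed space of $g$ and the planes
$\langle e_1-e_2,e_2-e_4\rangle$ and $\langle e_3-e_6,e_6-e_5\rangle$.
On these planes $\omega_0$ acts as $g$ and $g^{-1}$ respectively.
If $g\omega^{\pm1}$ fixes $x$, then $g\omega_0^{\pm1}$ fixes $x_0$.
So $x_0$ lies in one of the two planes, contrary to (\ref{x0}).

Suppose that $gx=x$. As $\theta x\in Z_1$, the vector $z:=7\theta x$ lies in $K$, and it
is fixed by $g$. So $z_0=-(1+g+g^2)(z_1+z_3)$. Modulo 3 this is a linear combination of
$e_1+e_2+e_4=\theta_0e_\infty$ and $e_3+e_5+e_6=-\theta_0e_0$.
Hence $21x_0=-\theta_0z_0\equiv0\pmod 3$, again contrary to (\ref{x0}).

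Suppose that $\sigma x=x$. Then $x+gx+g^2x=0$ by Remark \ref{sym}(b), so $(x,gx)=-5/3$.
As $1+\omega+\omega^2=0$, one of the elements $h=g\omega^{\pm1}$ has $(x,hx)\ge5/6$.
Then $x-hx\in Z_1$ has norm at most 5. So $hx=x$, which has been excluded.

Thus $\delta$ is a root class for at least $15120$ vectors of ${\mathcal X}_1$.
Apply $\gamma J$ from Remark \ref{sym}(a) to them. This gives $15120$ vectors for which
$w\delta$ is a root class, and by Lemma \ref{group}(d) they differ from the former ones.
So for every vector of ${\mathcal X}_1$, either $\delta$ or $w\delta$ is a root class.
But consider
$$\xi:=(e_0+e_5,\,0,\,0,\,0,\,0,\,e_3+e_5,\,e_2+e_5)\in M .$$
Here $S=(0;1,0,1,1,0,3,0)$ and $T=(-3;1,-1,1,0,0,0,0)$, so
$S+T=w(e_\infty+e_1+e_3+e_5)$ and $\xi\in M_1$.
Moreover $wT=-(1;3,3,3,4,0,6,2)$, so $\kappa(\xi)=6+6-8=4$ and $Q(\pi\xi)=5/3$. Both
$$\delta\equiv(1;1,0,1,-1,0,0,-1)\quad\mbox{and}\quad w\delta\equiv(0;1,1,1,0,0,-1,-1)$$
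have weight 5. So neither is a root class, a contradiction.
\eb

\begin{theorem}\label{ext0}
The lattice $L_0$ is extremal.
\end{theorem}

\bew
We list all of ${\mathcal X}_0$. For $\xi\in M_0$ write $S=w\mu$, and put $t:=T+2\mu$,
$x:=\pi\xi$ and $v_i:=3\xi_i+J_it$. Then (\ref{proj}) and (\ref{norm}) give
$$Q(x)=Q(\xi)-Q(\mu)-\tfrac13Q(t),\qquad \delta(x)=-wt+3E,\qquad 3(x_i-x_k)=v_i-v_k .$$

First let $\xi$ have two non-zero components $\xi_i=r$ and $\xi_k=-r$, where $r$ is a root.
Then $\mu=0$, $t=\tau_{ik}r$ is a root, and $Q(x)=5/3$.
By Remark \ref{sym}(c) this yields a $\Gamma$-invariant set of $21\cdot240=5040$
distinct vectors. By Lemma \ref{group}(d) none of their $\delta(x)$ is a root class.

Next put $\beta_i:=\alpha+e_\infty-e_i$ and consider
\begin{align*}
\xi^{(1)}&=(e_5-e_2,\ 0,\ \tfrac12(1;-1,-1,-1,1,-1,1,-1),\ e_5-e_4,\ e_3-e_2,\ -e_2-e_4,\ 0),\\
\xi^{(2)}&=(e_0+e_3,\ \beta_3,\ \alpha,\ \beta_0,\ 0,\ \alpha,\ 0),\\
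\xi^{(3)}&=(e_1+e_3,\ \alpha,\ \alpha,\ 0,\ 0,\ \beta_3,\ \beta_1).
\end{align*}
They lie in $M_0$, with $\mu=\frac12(-1;-3,1,-1,1,1,-1,1)$ for $\xi^{(1)}$ and
$\mu=2e_\infty$ for the other two. One finds
$$\begin{array}{c|c|c}
 & t & wt\\ \hline
\xi^{(1)} & \frac12(-1;-3,-1,3,-1,-1,3,-1) & \frac12(1;-1,-11,1,1,-3,-3,9)\\
\xi^{(2)} & (-1;0,0,-1,0,1,-1,2) & (-1;0,4,-5,0,-3,-1,-2)\\
\xi^{(3)} & (0;-1,-1,-1,1,2,0,0) & (0;1,1,-5,-3,0,4,2)
\end{array}$$
In each case $Q(x)=5-2-\frac43=\frac53$, and both $t$ and $wt$ have weight 5 modulo 3.
So $x$ is not among the first 5040 vectors, and $\delta(x)$ is not a root class.
The vectors $2v_0,\ldots,2v_6$ are, in the three cases, the rows of
$$\left(\begin{smallmatrix}
1&-1&-3&-5&1&-3&3&1\\
3&-1&-3&-1&1&-1&1&3\\
2&-4&-4&-2&4&-4&2&2\\
0&-2&-4&0&0&-4&4&2\\
1&1&-3&-5&3&-1&-1&3\\
0&2&-4&-4&2&-6&0&2\\
-2&0&-4&-2&0&-2&0&2
\end{smallmatrix}\right),\
\left(\begin{smallmatrix}
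-1&5&3&-3&3&-1&1&-1\\
0&2&4&0&-2&2&2&0\\
-1&3&5&-1&3&3&1&1\\
2&0&4&0&2&0&2&2\\
0&0&2&-4&2&-2&2&0\\
-3&1&5&1&3&-1&1&3\\
-1&1&5&-1&1&-1&-1&-1
\end{smallmatrix}\right),\
\left(\begin{smallmatrix}
0&0&4&-2&2&0&2&2\\
-3&5&3&-1&1&3&5&1\\
0&2&4&0&2&2&6&4\\
1&3&1&-3&-1&1&1&3\\
-1&1&1&-1&-1&1&5&1\\
1&3&3&-1&-3&1&5&5\\
2&2&0&0&0&4&4&4
\end{smallmatrix}\right).$$
Label the edge $ik$ of the complete graph on $\F_7$ by $Q(v_i-v_k)=9Q(x_i-x_k)$.
All labels equal 4 except for the following ones.
$$\begin{array}{c|l|c|l}
 & \mbox{label } 7 & \mbox{label } 10 & \mbox{automorphisms of the graph}\\ \hline
\xi^{(1)} & 15,24,25,26,35 & 34 & \langle(16)(25)(34)\rangle\\
\xi^{(2)} & 01,03,05,14,15,24,45 & & \langle(15),(04)(23)\rangle\\
\xi^{(3)} & 01,05,06,13,15,16,23 & & \langle(56)\rangle
\end{array}$$
These labelled graphs are pairwise non-isomorphic, so we have three different
$\Gamma$-orbits. The stabiliser of $x$ in $\Gamma$ does not contain $-1$.
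So it embeds in the automorphism group of the graph, and by Lemma \ref{group}(b) its
image contains no transposition and no double transposition.
For $\xi^{(2)}$ it does not contain $(04)(23)(15)$ either, because
$$\tau_{04}\tau_{23}\tau_{15}\,t=\tfrac12(-1;1,1,-1,1,-1,-5,-1)\not\equiv\pm t\pmod3 .$$
So the three orbits have at least $5040$, $10080$ and $10080$ elements.
Together with the first $5040$ vectors they exhaust ${\mathcal X}_0$,
and no $\delta(x)$ is a root class.
\eb

\section{Automorphisms of the new lattices}

By Remark \ref{sym}(b) the trace of $\sigma$ on $L_0$ and on $L_1$ is $-2+1=-1$.
So $\sigma$ has type $7-(7,6)-5$.
The fixed lattice of $\omega$ on $L_1$ is $\sqrt3E$, so $\omega$ has type $3-(20,8)-8$.
On $W$ the elements $g\omega$ and $g\omega^2$ are conjugate under $J$, and their traces
add up to $-\tr_W(g)=2$. So $g\omega$ has trace $1+2=3$ on $L_1$, and its type is
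$3-(15,18)-15$.
Together with Proposition \ref{exclude} this proves Theorem \ref{types}.

\begin{proposition}\label{new}
Neither $L_0$ nor $L_1$ is isometric to $P_{48p}$, $P_{48q}$, $P_{48n}$ or $P_{48m}$.
\end{proposition}

\bew
The first three lattices have no automorphism of type $7-(7,6)-5$ by
\cite[Section 4.1]{DIM48}. By the last remark of \cite{Fourth}, the Sylow 2-subgroups of
$\Aut(P_{48m})$ are central products $D_8{\sf Y}C_4$. They have order 16 and more than
one involution. The Sylow 2-subgroups of $H$ have order 16 and only one involution.
\eb

A preimage $\iota\in\Gamma$ of the permutation $i\mapsto-i$ inverts $\sigma$.
So $\Aut(L_0)$ contains an element of order 7 that is conjugate to its inverse.
The next proposition therefore shows that $L_0\not\cong L_1$, and it completes the proof
of Theorem \ref{main}.

\begin{proposition}
The group $\langle\sigma\rangle$ is a Sylow $7$-subgroup of $G:=\Aut(L_1)$,
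and $\sigma$ is not conjugate to $\sigma^{-1}$ in $G$.
\end{proposition}

\bew
Let $F:=L_1\cap V=\sqrt3E$. An involution $\ne-1$ of $G$ has type $2-(24,24)-24$, so it
makes $L_1\otimes\Z_2$ a free $\Z_2C_2$-module. If it preserves $F$, then
$F\otimes\Z_2$ is a direct summand of this module, so its trace on $F$ is 0.

{\bf (A)} {\em The pointwise stabiliser $U$ of $F$ in $G$ is $\langle\omega\rangle$.}
By the above, $U$ has odd order. An element of $U$ of prime order $p\ge5$ would have a
fixed lattice of dimension $>8$, since $\det F$ is not a power of $p$.
Its type would be $5-(8,16)-8$, so $L_1\cong P_{48m}$ by the main theorem of
\cite{Fourth}. Hence $U$ is a 3-group.
If $U\ne\langle\omega\rangle$, then $\omega$ lies in a subgroup of $U$ of order 9.
This subgroup is not cyclic, since $6\nmid\dim W$. So $W$ is the sum of its subspaces
fixed by the three other subgroups of order 3. By Table 2 these have dimension at most
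$18-8=10$ each, a contradiction.

{\bf (B)} {\em Sylow subgroups.}
Let $C:=C_G(\sigma)$ and $N:=N_G(\langle\sigma\rangle)$.
The action on the fixed lattice $\sqrt7A_6^{\#}$ of $\sigma$, taken modulo $\pm1$, gives a
homomorphism $\varphi:N\to\Sym_7$. The orthogonal complement of this lattice has rank 7
over $\Z[\zeta_7]$. On it an element of $C$ of order $p\in\{3,5\}$ has trace $6(7-kp)$
for some integer $k$ with $0\le k(p-1)\le7$.
For $p=5$ the trace on $L_1$ would be at least $12+1$, which Table 2 excludes.
So $5\nmid|N|$. For $p=3$ the trace on the fixed lattice is 0, 3 or 6, and Table 2 leaves
only $k=3$ and the trace 0. So $\varphi$ maps every element of order 3 of $C$ to a product
of two 3-cycles. Hence $\langle\omega\rangle$ is a Sylow 3-subgroup of $C$.

The element $g\omega\in N$ moves all six non-trivial eigenspaces of $\sigma$.
So its trace on the fixed lattice is 3, and $\varphi(g\omega)$ is a 3-cycle.
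A 3-cycle and a 7-cycle generate $\Alt_7$, and $5\nmid|N|$. So $\varphi(N)$ contains no
7-cycle. If $49$ divided $|G|$, then $\sigma$ would lie in an abelian group of order 49,
and this group would fix $\sqrt7A_6^{\#}$ pointwise. It is not cyclic, because by
\cite[Theorem 1.1]{DIM48} no extremal lattice of dimension 48 has an automorphism of
order 49. So one of its elements of order 7 would have a fixed space of dimension $>6$,
contrary to Table 2. This proves the first assertion.

{\bf (C)} Suppose that $n\in G$ inverts $\sigma$. By (B) and the Frattini argument we may
assume that $n$ normalises $\langle\omega\rangle$. Then $n$ preserves $F$ and $W$.
The fixed lattice of $\sigma$ in $E$ is $\langle\alpha,2e_\infty\rangle$. It has
determinant 7, four automorphisms and only the roots $\pm\alpha$, and its complement is $A_6$.
So the centraliser of $\sigma$ in $\Aut(E)$ is $\langle-1,\sigma,\rho\rangle$, where
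$\rho$ is the reflection along $\alpha$.
The element $\iota=\pm\tau_{16}\tau_{25}\tau_{34}$ is an involution of determinant 1, and
it commutes with $\rho$. So $n|_F=\pm\iota\sigma^k\rho^{l}$ is an involution.
By (A) we may replace $n$ by $n^3$ and assume $n^2=1$.
Then $n|_F$ has trace 0, hence determinant 1. Thus $\gamma:=n|_F$ lies in $\Gamma\setminus H$.

By (A), and because $H$ is perfect, $nhn^{-1}=\gamma h\gamma^{-1}$ for all $h\in H$.
So $m:=(\gamma J)^{-1}n|_W$ is an automorphism of $Z_1$ that commutes with $H$,
normalises $\langle\omega\rangle$, and satisfies $\delta(mx)=w^{-1}\delta(x)$.
The commuting algebra of $H$ on $\Q Z_1$ contains the quaternion algebra
$\Q\langle\theta,J\rangle$, so the character of $W$ is $2\chi$ for a character $\chi$ of
degree 20. The faithful irreducible characters of $2.\Alt_7$ have degrees 4, 14, 20 and 36,
and those of degree 4 are the two constituents of $V$ (see \cite{ATLAS}).
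As $\tr_W(\sigma)=-2\ne5$, the character $\chi$ is irreducible.
So the commuting algebra equals $\Q\langle\theta,J\rangle$, and $m=c$ or $m=cJ$ with
$c\in\Q[\omega]$ of norm 1.

If $m=c$, then $c=\pm\omega^k$ acts as $\pm1$ on $Z_1^{\#}/Z_1$, whereas $w^{-1}$ does not.
If $m=cJ$, then $c^{-1}Z_1=JZ_1\supseteq K$. So $Z_1\cap c^{-1}Z_1$ has index at most $7^4$
in $Z_1$. This index is the 20th power of the norm of the denominator of $c$.
Hence $c$ is a unit and $JZ_1=Z_1$. Since $M_1\supseteq M\cap W^\perp$, it follows that
$JM_1=M_1$. This is false, because $JM_1$ is defined by the condition $S-T\in wE$.
\eb

\begin{remark}
We have not determined the full automorphism groups of $L_0$ and $L_1$, and we do not
claim that Table 1 is complete. For the type $3-(16,16)-16$ there are two possible fixed
lattices, and we do not know whether $\sqrt3D_{16}^+$ occurs.
\end{remark}

\end{document}
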